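\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\F{{\mathbf F}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of an exceptional Siegel-Weil theorem]{A short proof of the exceptional Siegel-Weil theorem for compact $\Spin_8$}
\author{Claude}
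\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally real cubic \'etale algebra $E$ determines a dual pair $G_E\times S_E$ of type $D_4\times D_4$ in quaternionic $E_8$, with $S_E(\R)$ compact. Pollack has shown that the theta lift of the constant function on $S_E$ is a Heisenberg Eisenstein series on $G_E$. We give a short proof, which is the same for every $E$ and every vector in the minimal representation. The difference of the two sides is integrable, by a crude bound on exponents. It is fixed by an averaging operator at one prime, by a count of isotropic lines in $\F_p^{16}$. Jensen's inequality then forces it to be constant.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A Siegel-Weil formula says that the average of a theta function over one member of a dual pair is an Eisenstein series on the other member. For the Weil representation, such formulas are due to Siegel, Weil \cite{weil}, and Kudla-Rallis \cite{KR}. For minimal representations of exceptional groups, examples were found by Gan \cite{ganSW} and Gan-Savin \cite{ganSavinSW}. This paper concerns the formula for a pair $G_E\times S_E$ of type $D_4\times D_4$ in $E_8$. It was anticipated by Weissman \cite{weissman} for split $E$, proved by Pollack \cite{pollackSW}, and applied in \cite{pollackETF} to the algebraicity of Fourier coefficients of modular forms on $G_2$.

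Pollack's proof, the only earlier one we know, follows the plan of \cite{ganSW}. It first matches the constant terms of the two sides along every maximal parabolic subgroup. This takes three auxiliary Siegel-Weil theorems, in groups of type $D_6$, $D_7$ and $E_7$, and explicit archimedean intertwining operators for each of the three types of $E$. The remaining cusp form is then eliminated by means of twisted Jacquet modules and the non-unitarizability of a $p$-adic representation. We need none of these ingredients. In particular, the auxiliary theorems are neither used nor reproved here.

Our model is the classical proof of Siegel's theorem by Hecke operators. There, Eichler's commutation relation \cite{eichler} shows that the averaged theta series is a Hecke eigenform, and an eigenform with such a large eigenvalue is determined by its leading terms at the cusps; see Andrianov \cite{andrianov}, Freitag \cite{freitag}, and Garrett \cite{garrett}. For exceptional pairs with a member of type $G_2$, Savin-Woodbury \cite{SW} obtained commutation relations from Jacquet modules. For $D_4\times D_4$, the relation we need is the one suggested by Weissman's study \cite[Section 4]{weissman} of the unramified correspondence. We prove it directly.

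\subsection{Statement of results}
Let $E$ be a totally real cubic \'etale $\Q$-algebra. We have a map $G_E\times S_E\to G_J$, recalled in section \ref{sec:groups}. Here $G_J$ is quaternionic $E_8$, and $G_E$ and $S_E$ are simply connected of type $D_4$, with $G_E$ quasi-split and $S_E(\R)$ compact. Let
\[I_E(s)=\Ind_{P_E(\A)}^{G_E(\A)}(|\nu|^s),\qquad I_J(s)=\Ind_{P_J(\A)}^{G_J(\A)}(|\nu|^s)\]
be the unnormalized inductions from the Heisenberg parabolic subgroups. The modulus characters are $\delta_{P_E}=|\nu|^5$ and $\delta_{P_J}=|\nu|^{29}$.

The minimal representation $V_{min}$ is a submodule of $I_J(5)$, and each $\phi\in V_{min}$ gives an automorphic form $\Theta_\phi$ on $G_J$; see section \ref{sec:min}. Write $[G]=G(\Q)\backslash G(\A)$, give the compact space $[S_E]$ measure $1$, and put
\[\Theta_\phi(\mathbf 1)(g)=\int_{[S_E]}\Theta_\phi(gh)\,dh,\qquad g\in G_E(\A).\]

\begin{theorem}[{Pollack \cite[Theorems 1.1.1 and 9.4.1]{pollackSW}}]\label{thm:intro}
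Let $\phi\in V_{min}$, and let $f_s\in I_E(s)$ be a holomorphic section with $f_5=\phi|_{G_E(\A)}$. Then the Eisenstein series $E(g,f,s)$ is regular at $s=5$, and
\[\Theta_\phi(\mathbf 1)(g)=E(g,f,5)\]
modulo constant functions. If the section is flat, the two sides are equal.
\end{theorem}

Here is the argument. Near the cusp, both sides equal $\phi$ up to an integrable error (Propositions \ref{prop:thetaSize} and \ref{prop:eisSize}). To see this, one only has to bound the other exponents in the constant terms; their coefficients are never compared. Next, both sides are fixed by a Hecke operator given by a probability measure on $G_E(\Q_p)$ (section \ref{sec:hecke} and Lemma \ref{lem:eigen}). Finally, an integrable function fixed by this operator is constant (Lemma \ref{lem:harmonic}). The same lemma gives the regularity at $s=5$.

Apart from the general theory of reductive groups and Eisenstein series, we quote two facts. One is Gan's theorem that the pole which defines $\Theta_\phi$ is simple. The other, needed only for the last sentence of the theorem, is the list of $K$-types of the real minimal representation.

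\section{Group theory}\label{sec:groups}
In this section, we fix notation for the groups and their roots. The groups are those of \cite[Section 2]{pollackSW}.

\subsection{The dual pair}
Let $J$ be the space of $3\times3$ Hermitian matrices over the definite rational octonions, and embed $E$ in $J$ as a cubic norm structure. For $\bullet\in\{E,J\}$, let $G_\bullet$ be the simply connected $\Q$-group with Lie algebra
\[\g(\bullet)=\mathfrak{sl}_2\oplus\h(\bullet)^0\oplus(\Q^2\otimes W_\bullet);\]
see \cite[Section 4]{pollackQDS}. Here $\dim W_E=8$ and $\dim W_J=56$. The group $S_E$ consists of the norm-preserving linear automorphisms of $J$ that fix $E$ pointwise. The map $G_E\times S_E\to G_J$ has finite kernel. We use the maximal compact subgroups $K_{\bullet,\infty}\subseteq G_\bullet(\R)$ of \cite{pollackQDS}, so that $K_{E,\infty}$ maps into $K_{J,\infty}$.

Let $P_\bullet=M_\bullet N_\bullet$ be the stabilizer of the line through $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\mathfrak{sl}_2$, and let $\nu$ be the character by which it acts on this line. The Levi subgroup $M_\bullet$ is the centralizer of the diagonal of $\mathfrak{sl}_2$, and $N_\bullet$ is a Heisenberg group with abelianization $W_\bullet$. Since $S_E$ centralizes $\g(E)$, it lies in the kernel of $\nu$ in $P_J$. Hence
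\begin{equation}\label{eq:Sinv}
\phi(gh)=\phi(hg)=\phi(g)\qquad(\phi\in I_J(s),\ g\in G_E(\A),\ h\in S_E(\A)).
\end{equation}

\subsection{Rational roots}\label{subsec:rational}
Let $G$ be $G_E$ or $G_J$, and drop the subscripts. Choose a maximal split torus $T_0\subseteq M$ and a minimal parabolic subgroup $P_0$ with $T_0\subseteq P_0\subseteq P$. Any two choices are conjugate under $M(\Q)$. Let $N_0$ be the unipotent radical of $P_0$, let $2\rho$ be the sum of its roots with multiplicity, and let $W$ be the rational Weyl group. We write $[W/W_M]$ for the set of $w\in W$ that keep the positive roots of $M$ positive.

The highest root is $\nu$. Exactly one simple root occurs in $N$, and we call it $\alpha$ (or $\alpha_E$, $\alpha_J$). It is the lowest weight of $W_\bullet$. Write $\mu\le\mu'$ if $\mu'-\mu$ is a non-negative combination of simple roots. Let $A^+$ be the set of $a\in T_0(\R)^0$ with $a^\beta\ge1$ for every simple root $\beta$. Every simple root occurs in $\nu$, so for $\epsilon>0$ and $d\ge0$ we have
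\begin{equation}\label{eq:nu}
(1+\|\log a\|)^d\ll a^{\epsilon\nu}\ \text{ on }A^+,\qquad\qquad\int_{A^+}a^{-\epsilon\nu}\,da<\infty.
\end{equation}

The rational root system of $G_J$ is $F_4$. In orthonormal coordinates $r_1,\dots,r_4$, the simple roots are
\[\alpha_1=r_2-r_3,\quad\alpha_2=r_3-r_4,\quad\alpha_3=r_4,\quad\alpha_4=\tfrac12(r_1-r_2-r_3-r_4),\]
with $\alpha_J=\alpha_1$ and $\nu=r_1+r_2$. Long roots have multiplicity $1$ and short roots have multiplicity $8$, so $\rho=(23,6,5,4)$.

\subsection{Absolute roots}\label{subsec:absolute}
As $G_E$ is quasi-split, the centralizer $T_E$ of its maximal split torus is a maximal torus. Fix a maximal $\Q$-torus $T_S\subseteq S_E$. The image $T$ of $T_E\times T_S$ is a maximal torus of $G_J$. All subsystems of type $D_4$ in $E_8$ are conjugate, so there are orthonormal coordinates $e_1,\dots,e_8$ with the following properties.
\begin{enumerate}
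\item The roots of $G_J$ are the $\pm e_i\pm e_j$ with $i\neq j$, and the $\frac12(\pm e_1\pm\dots\pm e_8)$ with an even number of minus signs.
\item The roots of $G_E$ are the $\pm e_i\pm e_j$ with $i,j\le4$. The roots of $S_E$ are those with $i,j\ge5$.
\item The simple roots of $G_E$ are $e_1-e_2$, $e_2-e_3$ and $e_3\pm e_4$.
\end{enumerate}
Then $\nu=e_1+e_2$ and $\alpha_E=e_2-e_3$, and both are Galois invariant. On $G_E$,
\begin{equation}\label{eq:rhoE}
2\rho=6e_1+4e_2+2e_3=6\nu-2\alpha_E.
\end{equation}

\begin{lemma}\label{lem:eigenvalues}
If $a\in A_E^+$, every eigenvalue of $a$ on $W_J$ is at least $a^{\alpha_E}$.
\end{lemma}
\begin{proof}
The claim is clear on $W_E$, whose weights are the $e_i\pm e_j$ with $i\in\{1,2\}$, $j\in\{3,4\}$. The roots in $W_J$ are those with $(\gamma,\nu)=1$. The ones not in $W_E$ restrict on $T_E$ to $e_1$, $e_2$ or $\frac12(e_1+e_2\pm e_3\pm e_4)$. Each of these is the midpoint of two weights of $W_E$.
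\end{proof}

\section{General facts about automorphic forms}\label{sec:general}
In this section, $G$ is $G_E$ or $G_J$. We state the standard results that we use and draw two consequences. Automorphic forms and vectors in induced representations are finite under a maximal compact subgroup $K\subseteq G(\A)$. Unipotent adelic quotients have measure $1$.

\subsection{Exponents and growth}\label{subsec:growth}
An automorphic form on $G$ or $M$ is \emph{concentrated on $P_0$} if its cuspidal components vanish along all non-minimal standard parabolic subgroups, the whole group included. Under left translation by $a\in T_0(\R)^0$, its constant term along the minimal parabolic subgroup is a finite sum of terms $a^\mu\cdot(\text{polynomial in }\log a)$. We call these $\mu$ its \emph{exponents}. They are not shifted by $\rho$, and all those we meet are real.

We use the following three facts from \cite{MW}. They are usually stated on Siegel sets. Every Siegel set lies in a set $A^+\Omega$ with $\Omega$ compact, and every such set lies in a Siegel set modulo $P_0(\Q)$, which gives the form below.
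\begin{enumerate}
\item[(A)] (Reduction theory, \cite[I.2.1]{MW}.) There is a compact $\Omega\subseteq G(\A)$ such that, for continuous $F$ on $[G]$,
\[\int_{[G]}|F(g)|\,dg\ll\int_{A^+}\sup_{x\in\Omega}|F(ax)|\,a^{-2\rho}\,da.\]
\item[(B)] (\cite[Lemma I.4.1]{MW}.) Let $\Phi$ be an automorphic form on $G$ or $M$ that is concentrated on $P_0$. There is $d$ such that, for $a\in A^+$ and $x$ in a fixed compact set,
\[|\Phi(ax)|\ll\sum_{\mu}|a^{\mu}|\,(1+\|\log a\|)^d,\]
where $\mu$ runs over the exponents of $\Phi$. In particular, $\Phi=0$ if it has no exponents.
\item[(C)] (\cite[Lemma I.2.10]{MW}.) Let $\Phi$ be an automorphic form on $G$, with constant term $\Phi_N$ along $N$. There is $r>0$ such that, for every $n>0$, one has $|\Phi(ax)-\Phi_N(ax)|\ll a^{r\nu-n\alpha}$ for $a\in A^+$ and $x$ in a fixed compact set.
\end{enumerate}

Call a function $F$ on $G(\A)$ \emph{small} if, for every compact $\Omega\subseteq G(\A)$ and every $\epsilon>0$,
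\[|F(ax)|\ll a^{(5+\epsilon)\nu-4\alpha}\qquad(a\in A^+,\ x\in\Omega).\]
On $G_E$, this bound times $a^{-2\rho}$ is at most $a^{(\epsilon-1)\nu}$, by \eqref{eq:rhoE}. So (A) and \eqref{eq:nu} show that
\begin{equation}\label{eq:smallL1}
\text{a small continuous function on $[G_E]$ is integrable.}
\end{equation}

\begin{lemma}\label{lem:small}
Let $\Phi$ be an automorphic form on $G$ concentrated on $P_0$, and let $\psi\in I(5)$. If all exponents of $\Phi_{N_0}-\psi$ are $\le5\nu-4\alpha$, then $\Phi-\psi$ is small.
\end{lemma}
\begin{proof}
Let $a\in A^+$ and $x\in\Omega$. Suppose first that $a^\alpha\le a^{\epsilon\nu}$. All exponents of $\Phi$ are $\le5\nu$, so (B) and \eqref{eq:nu} give
\[|\Phi(ax)|+|\psi(ax)|\ll a^{(5+\epsilon)\nu}\le a^{(5+5\epsilon)\nu-4\alpha}.\]

Suppose next that $a^\alpha>a^{\epsilon\nu}$. Then (C) with $n=4+r/\epsilon$ gives $|\Phi(ax)-\Phi_N(ax)|\ll a^{-4\alpha}$. By the Iwasawa decomposition, $(\Phi_N-\psi)(ax)=(\Phi_N-\psi)(amk)$ with $k\in K$ and $m$ in a fixed compact subset of $M(\A)$. As $k$ varies, the functions $(\Phi_N-\psi)(\,\cdot\,k)$ stay in a bounded subset of a finite-dimensional space of automorphic forms on $M$. These forms are concentrated on $P_0$, because $\Phi$ and the character $|\nu|^5$ are, and their exponents are $\le5\nu-4\alpha$. Now (B) for $M$ gives $|(\Phi_N-\psi)(ax)|\ll a^{(5+\epsilon)\nu-4\alpha}$.
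\end{proof}

\subsection{Eisenstein series}\label{subsec:eis}
A section $f_s\in I(s)$ is \emph{flat} if its restriction to $K$ does not depend on $s$. A \emph{holomorphic section} is a finite linear combination of flat sections, with coefficients holomorphic near the point under consideration. The series $E(g,f,s)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}f_s(\gamma g)$ is defined by meromorphic continuation for flat sections, and by linearity in general. Put $\lambda_s=s\nu-\rho$. We use the following parts of Langlands' theory \cite{langlands}, \cite[II.1, IV.1]{MW}.
\begin{enumerate}
\item[(D)] The Laurent coefficients of $E(g,f,s)$ at any point are automorphic forms concentrated on $P_0$. One has
\[E(\,\cdot\,,f,s)_{N_0}=\sum_{w\in[W/W_M]}M(w)f_s,\]
where $M(w)$ is the global intertwining operator. The term $M(w)f_s$ has exponent $w\lambda_s+\rho$. The operators satisfy $M(w'w)=M(w')M(w)$ as meromorphic families.
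\item[(E)] Let $s_0$ be real. Suppose that $\langle\lambda_{s_0},\gamma^\vee\rangle$ exceeds the multiplicity of $\gamma$, for every rational root $\gamma>0$ with $w\gamma<0$. Then $M(w)$ is given by a convergent integral near $s_0$, and so is holomorphic there.
\end{enumerate}
Statement (E) is Godement's convergence criterion, applied to each rank one factor of $M(w)$.

\subsection{Integrable harmonic functions}
For a compact group $U$, let $\Av(U)$ denote averaging over $U$. On functions, $\Av(U)F(g)=\int_UF(gu)\,du$ with $du$ a probability measure. The next lemma is a convexity argument familiar from the theory of random walks.

\begin{lemma}\label{lem:harmonic}
Let $U,U'$ be compact open subgroups of $G_E(\Q_p)$ that together generate it. Let $F$ be continuous and integrable on $[G_E]$, and suppose that $\Av(U)\Av(U')F=F+c$ for a constant $c$. Then $c=0$ and $F$ is constant.
\end{lemma}
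\begin{proof}
Integrating over $[G_E]$ gives $c=0$. In particular $F$ is $U$-invariant. We may assume that $F$ is real. The function $q(t)=\sqrt{1+t^2}$ is strictly convex, and $q(F)$ is integrable. Jensen's inequality gives
\[\int q(F)=\int q\bigl(\Av(U)\Av(U')F\bigr)\le\int q\bigl(\Av(U')F\bigr)\le\int q(F).\]
Equality in the last step forces $F$ to be $U'$-invariant. So $F$ is invariant under $G_E(\Q_p)$. This group is non-compact, so $G_E(\Q)G_E(\Q_p)$ is dense in $G_E(\A)$ by strong approximation \cite[Theorem 7.12]{PR}. Hence $F$ is constant.
\end{proof}

\section{The automorphic minimal representation}\label{sec:min}
In this section, we recall the definition of $\Theta_\phi$ and prove that $\Theta_\phi(\mathbf 1)-\phi$ is small.

\subsection{Theta functions and their exponents}\label{subsec:theta}
We work on $G_J$. Let $w_j$ be the reflection in $\alpha_j$, and let $w_0$ be the reflection in $\nu$. Then $w_0$ is the longest element of $[W/W_M]$, and $M(w_0)$ maps $I_J(s)$ to $I_J(29-s)$. By Gan \cite{ganMin}, the Eisenstein series of any flat section $f_s\in I_J(s)$ has at most a simple pole at $s=24$. That at most three terms of its constant term contribute to the residue is noted in \cite[Section 9.4]{pollackSW}; here is a direct proof.

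\begin{proposition}\label{prop:constant}
Let $\Theta=\Res_{s=24}E(\,\cdot\,,f,s)$. The section $M(w_0)f_s$ has at most a simple pole at $s=24$. If $\phi\in I_J(5)$ is its residue, then
\[\Theta_{N_0}=\phi+M(w_1)\phi+M(w_2w_1)\phi.\]
The three terms have exponents $5\nu$, $5\nu-4\alpha_1$ and $5\nu-4\alpha_1-3\alpha_2$.
\end{proposition}
\begin{proof}
We have $\lambda_{24}=(1,18,-5,-4)$. Its pairings with the coroots of $N_J$ are as follows.
\[
\begin{array}{c|ccccc|ccc}
\gamma&r_1+r_2&r_2\pm r_3&r_2\pm r_4&r_1\pm r_3&r_1\pm r_4&r_1&r_2&\frac12(r_1+r_2\pm r_3\pm r_4)\\ \hline
\langle\lambda_{24},\gamma^\vee\rangle&19&18\mp5&18\mp4&1\mp5&1\mp4&2&36&\ge10
\end{array}
\]
So the inequality in (E) fails only for $r_1+r_3$, $r_1+r_4$ and $r_1$.

Since $w_0$ fixes the roots of $M_J$, every element of $[W/W_M]$ is $uw_0$ with $u\in[W/W_M]$. Every reduced word for $u\ne1$ ends in $w_1$. From the Dynkin diagram, either $u\in\{1,w_1,w_2w_1\}$ or $u$ has a reduced word ending in $w_3w_2w_1$. In the latter case, $u$ sends $r_2-r_3$, $r_2-r_4$ and $r_2$ to negative roots. These are the images of $r_1+r_3$, $r_1+r_4$ and $r_1$ under $-w_0$. Thus $uw_0$ keeps the three bad roots positive, and $M(uw_0)$ is holomorphic at $s=24$.

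The remaining terms of the constant term are $M(u)M(w_0)f_s$ for $u\in\{1,w_1,w_2w_1\}$. The vector $\lambda_5=(-18,-1,-5,-4)$ pairs to $4$ with $r_2-r_3$ and to $3$ with $r_2-r_4$. Hence these $M(u)$ are holomorphic at the point $5$, by (E), and the exponents are as stated. As the exponents are distinct, the leading polar terms cannot cancel. So $M(w_0)f_s$ has at most a simple pole, and taking residues gives the formula.
\end{proof}

Because the poles are simple, $\Theta$ and $\phi$ depend only on $f_{24}$, equivariantly for $G_J(\A_f)\times(\g(J),K_{J,\infty})$. Let $V_{res}\subseteq I_J(5)$ be the submodule of all $\phi$ so obtained. If $\phi=0$, then $\Theta=0$ by the proposition and (B). We may therefore write $\Theta=\Theta_\phi$, and the map $\phi\mapsto\Theta_\phi$ is equivariant on $V_{res}$.

The group $K_{J,\infty}$ has a normal subgroup $\SU_2$, which lies in the image of $K_{E,\infty}$. The minimal representation $V_{min}\subseteq V_{res}$ is the submodule generated by the residues of sections of $K_{J,\infty}$-type $\Sym^8(\C^2)$. This is the definition used in \cite[Sections 5.3 and 9.4]{pollackSW}, with the same normalization of $\phi\mapsto\Theta_\phi$. The archimedean component of $V_{min}$ is the minimal representation of Gross-Wallach; see \cite{ganMin,ganSavin}. Its restriction to $\SU_2$ involves only the $\Sym^n(\C^2)$ with $n\ge8$ \cite{GW}. Thus
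\begin{equation}\label{eq:Ktypes}
\Av(K_{E,\infty})\phi=0\qquad\text{for all }\phi\in V_{min}.
\end{equation}

\subsection{The size of the theta lift}
\begin{proposition}\label{prop:thetaSize}
For $\phi\in V_{res}$, the function $\Theta_\phi(\mathbf 1)-\phi$ on $G_E(\A)$ is small.
\end{proposition}
\begin{proof}
Choose a maximal split torus of $M_J$ containing the image of that of $G_E$. It lies in finitely many minimal parabolic subgroups $P_0\subseteq P_J$. With respect to each of them, $\Theta_\phi-\phi$ is small on $G_J(\A)$, by Proposition \ref{prop:constant} and Lemma \ref{lem:small}.

Given $a\in A_E^+$, take one of these $P_0$ for which $a$ is dominant in $M_J$. Its simple root $\alpha_J$ is a weight of $W_J$, so $a^{\alpha_J}\ge a^{\alpha_E}\ge1$ by Lemma \ref{lem:eigenvalues}. In particular $a\in A_J^+$. Hence, for $x$ and $h$ in fixed compact subsets of $G_E(\A)$ and $S_E(\A)$,
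\[|\Theta_\phi(axh)-\phi(axh)|\ll a^{(5+\epsilon)\nu-4\alpha_J}\le a^{(5+\epsilon)\nu-4\alpha_E}.\]
By \eqref{eq:Sinv}, $\phi(axh)=\phi(ax)$. Now integrate over the compact space $[S_E]$.
\end{proof}

\section{A commutation relation}\label{sec:hecke}
In this section, we show that a Hecke operator on $G_E$ and one on $S_E$ agree on the spherical vector of $I_J(5)$.

\subsection{Isotropic lines}\label{subsec:lines}
Let $p$ be odd, and let $Y=Y_1\oplus Y_2$ be the orthogonal sum of two split quadratic spaces of dimension $8$ over $\F_p$. Let $Q$, $Q_1$, $Q_2$ be the sets of isotropic lines in $Y$, $Y_1$, $Y_2$. For a subspace $U\subseteq Y$, let $1_U:Q\to\{0,1\}$ be the indicator function of the lines in $U$. Call $U$ \emph{Lagrangian} if it is totally isotropic of dimension $8$. Let $\mathcal L$ be the complex span of the $1_U$ with $U$ Lagrangian.

\begin{lemma}\label{lem:lines}
The space $\mathcal L$ has the following properties.
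\begin{enumerate}
\item Every function in $\mathcal L$ has the same average over $Q_1$ as over $Q_2$.
\item It contains the constants, and it contains $1_{\pi^\perp}+p^51_\pi$ for every totally isotropic plane $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ is Lagrangian, then $(U\cap Y_1)^\perp=U+Y_2$. Comparing dimensions gives $\dim(U\cap Y_1)=\dim(U\cap Y_2)$, which proves (1).

By Witt's theorem, the average of $1_U$ over all Lagrangians is a nonzero constant. Now average only over the $U$ containing $\pi$. The result is $1$ on the lines in $\pi$ and $0$ on the lines outside $\pi^\perp$. On the other lines, it is the proportion of the isotropic lines of $\pi^\perp/\pi$ that lie in a given maximal isotropic subspace. As $\pi^\perp/\pi$ is split of dimension $12$, this proportion is
\[\frac{p^6-1}{(p^6-1)(p^5+1)}=\frac1{p^5+1}.\]
So the average equals $(p^5+1)^{-1}(1_{\pi^\perp}+p^51_\pi)$.
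\end{proof}

\subsection{Spherical vectors}\label{subsec:spherical}
Fix a number field $L$ that splits $T$, and a Chevalley basis of $\g(J)\otimes L$ for $T$, with root vectors $X_\gamma$. Call an odd prime $p$ \emph{split} if $L$ embeds in $\Q_p$. There are infinitely many split primes. Fix one, together with an embedding.

For $y\in\R^8$, let $K_y^J\subseteq G_J(\Q_p)$ be the parahoric subgroup generated by $T(\Z_p)$ and the $\exp(tX_\gamma)$ with $|t|\le p^{(\gamma,y)}$. See \cite{IM,tits} for the basic properties of these groups. Define $K_y^E\subseteq G_E(\Q_p)$ and $K_y^S\subseteq S_E(\Q_p)$ in the same way, using the tori and roots of $G_E$ and $S_E$. Both map into $K_y^J$. The first depends only on $y_1,\dots,y_4$, and the second only on $y_5,\dots,y_8$.

Let $\mathcal O=G_J(\Q_p)X_\nu$. The component of $I_J(5)$ at $p$ is the space of locally constant functions $v$ on $\mathcal O$ with $v(tX)=|t|^{-5}v(X)$. Here $v$ corresponds to $g\mapsto v(g^{-1}X_\nu)$, and the action is $(gv)(X)=v(g^{-1}X)$. The $K_0^J$-fixed line is spanned by $v_0(X)=\|X\|^{-5}$, where $\|\cdot\|$ is the sup norm in the Chevalley basis. A vector $y\in\Z^8$ with even coordinate sum is a cocharacter of $T$, and we put $v_y=y(p)^{-1}v_0$. This vector is fixed by $K_y^J$, and
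\begin{equation}\label{eq:vy}
v_y(X_\gamma)=p^{5(\gamma,y)}.
\end{equation}

\begin{proposition}\label{prop:relation}
Let $z\in\Z^8$ have odd coordinate sum. For $\eta_1\in\{\pm e_1,\dots,\pm e_4\}$ and $\eta_2\in\{\pm e_5,\dots,\pm e_8\}$,
\[\Av(K_z^E)\,v_{z+\eta_1}=\Av(K_z^S)\,v_{z+\eta_2}.\]
\end{proposition}
\begin{proof}
The roots with $(\gamma,z)\in\Z$ are exactly the $\pm e_i\pm e_j$. So the reductive quotient of $K_z^J$ is split of type $D_8$. Through its adjoint group, it acts on the subspaces of the space $Y$ of subsection \ref{subsec:lines}, preserving $Q$ and $\mathcal L$. Let $l(\eta)\in Q$ be the coordinate line of weight $\eta\in\{\pm e_1,\dots,\pm e_8\}$. We take $Y_1$ to be the span of the $l(\pm e_i)$ with $i\le4$, and $Y_2$ the span of the others. Then $Q_1$ is an orbit of $K_z^E$, and $Q_2$ is an orbit of $K_z^S$.

No affine root changes sign on the open segment from $z$ to $z+\eta$. Hence the stabilizer of $l(\eta)$ in $K_z^J$ is $K^J_{z+\eta/2}$, and this group lies in $K_{z+\eta}^J$. We may therefore define a vector $v_l$ for each $l\in Q$ by
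\[v_{k\,l(\eta)}=k\,v_{z+\eta}\qquad(k\in K_z^J).\]
The definition does not depend on $\eta$, because representatives in $K_z^J$ of the Weyl group of $D_8$ permute the $l(\eta)$ and the $v_{z+\eta}$ in the same way.

The two sides of the proposition are the averages of $v_l$ over $Q_1$ and over $Q_2$. By Lemma \ref{lem:lines}(1), it is enough to show that
\[F_X(l):=v_l(X)\quad\text{belongs to $\mathcal L$ for every }X\in\mathcal O.\]
By the Iwasawa and Bruhat decompositions, $G_J(\Q_p)$ is the union of the sets $K_z^J\,n\,P_J(\Q_p)$ with $n$ normalizing $T$. So $X=k(tX_\gamma)$ for some $k\in K_z^J$, $t\in\Q_p^\times$ and root $\gamma$. Since $F_{kX}(l)=F_X(k^{-1}l)$, we may assume that $X=X_\gamma$.

The function $F_{X_\gamma}$ is invariant under $T(\Z_p)$. It is also invariant under the root groups of the roots $\delta$ of $D_8$ with $(\delta,\gamma)\ge0$, since these fix $X_\gamma$. Together they generate a parabolic subgroup $R$ of the reductive quotient, namely the stabilizer of
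\[U=\sum_{(\gamma,\eta)>0}l(\eta).\]
By the Bruhat decomposition, every $R$-orbit in $Q$ contains some $l(\eta)$. So an $R$-invariant function is determined by its values on the $l(\eta)$. By \eqref{eq:vy}, these values of $F_{X_\gamma}$ are $p^{5(\gamma,z)}p^{5(\gamma,\eta)}$. There are two cases.
\begin{enumerate}
\item If $\gamma=\frac12(\pm e_1\pm\dots\pm e_8)$, then $U$ is Lagrangian, and $F_{X_\gamma}$ is a linear combination of $1$ and $1_U$.
\item If $\gamma=\pm e_i\pm e_j$, then $U$ is a plane $\pi$. Up to a common factor, the values are $p^{10}$ in $\pi$, $p^5$ in the rest of $\pi^\perp$, and $1$ elsewhere. So $F_{X_\gamma}$ is a multiple of
\[1+(p^5-1)\bigl(1_{\pi^\perp}+p^51_\pi\bigr).\]
\end{enumerate}
In both cases $F_{X_\gamma}\in\mathcal L$, by Lemma \ref{lem:lines}(2).
\end{proof}

\begin{remark}
Case (2) is where the value $5$ is needed. That the $v_l$ should satisfy many linear relations is suggested by the known description of the Iwahori-fixed vectors of the minimal representation as the reflection representation of the affine Hecke algebra; see \cite{KP,ganSavin}. The proof does not use that description.
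\end{remark}

\subsection{The Hecke operator}\label{subsec:operator}
Put
\[\mathcal T_E=\Av(K_0^E)\Av(K_{e_1}^E),\qquad\mathcal T_S=\Av(K_0^S)\Av(K_{e_5}^S).\]
The points $0$ and $e_1$ are distinct vertices of the fundamental alcove of $D_4$. So $K_0^E\cup K_{e_1}^E$ contains an Iwahori subgroup and representatives of all the simple affine reflections. As $G_E$ is simply connected, these generate $G_E(\Q_p)$ \cite{IM}. Thus Lemma \ref{lem:harmonic} applies to $\mathcal T_E$.

\begin{corollary}\label{cor:eichler}
One has $\mathcal T_Ev_0=\mathcal T_Sv_0$. If $\phi\in V_{res}$ is fixed by $K_0^J$, then $\mathcal T_E\Theta_\phi(\mathbf 1)=\Theta_\phi(\mathbf 1)$.
\end{corollary}
\begin{proof}
Proposition \ref{prop:relation} with $z=e_1$ and with $z=e_5$ gives
\[\Av(K_{e_1}^E)v_0=\Av(K_0^S)v_{e_1+e_5},\qquad\Av(K_0^E)v_{e_1+e_5}=\Av(K_{e_5}^S)v_0.\]
Apply $\Av(K_0^E)$ to the first identity and substitute the second. Since $G_E$ and $S_E$ commute, we get $\mathcal T_Ev_0=\mathcal T_Sv_0$. A $K_0^J$-fixed vector $\phi\in I_J(5)$ has the form $v_0\otimes\phi^p$, so $\mathcal T_E\phi=\mathcal T_S\phi$. The measure on $[S_E]$ is invariant, and therefore
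\[\mathcal T_E\Theta_\phi(\mathbf 1)=\Theta_{\mathcal T_E\phi}(\mathbf 1)=\Theta_{\mathcal T_S\phi}(\mathbf 1)=\Theta_\phi(\mathbf 1).\qedhere\]
\end{proof}

\section{The Siegel-Weil Eisenstein series}\label{sec:eis}
In this section, we prove the corresponding two statements for the Eisenstein series. Let $f_s\in I_E(s)$ be any holomorphic section, and write
\[E(g,f,s)=\sum_j\mathcal E_j(g)(s-5)^j.\]

\subsection{The size of the Laurent coefficients}
\begin{proposition}\label{prop:eisSize}
The function $\mathcal E_0-f_5$ is small, and so is $\mathcal E_j$ for every $j<0$.
\end{proposition}
\begin{proof}
In (D), the term $w=1$ is $f_s$. It contributes $f_5$ to the constant term of $\mathcal E_0$, and nothing to that of $\mathcal E_j$ for $j<0$. By Lemma \ref{lem:small}, it suffices to prove that $w\lambda_5\le\lambda_5-4\alpha$ for all $w\ne1$ in $[W/W_M]$.

The vector $\lambda_5=2e_1+3e_2-e_3$ has positive inner product with every absolute root in $N_E$. It is Galois invariant, so the same holds for the rational roots in $N_E$. Moreover $\langle\lambda_5,\alpha^\vee\rangle=4$. Take a reduced word $w=w_{\beta_k}\cdots w_{\beta_1}$, and put $\gamma_i=w_{\beta_1}\cdots w_{\beta_{i-1}}\beta_i$. The $\gamma_i$ are the positive roots that $w$ makes negative. So they lie in $N_E$, and $\gamma_1=\beta_1=\alpha$. Thus
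\[\lambda_5-w\lambda_5=\sum_{i=1}^k\langle\lambda_5,\gamma_i^\vee\rangle\beta_i\ge4\alpha.\qedhere\]
\end{proof}

\subsection{The Hecke eigenvalue}
\begin{lemma}\label{lem:eigen}
Let $p$ be a split prime such that $K_0^E$ fixes $f_s$ for all $s$. Then $\mathcal T_EE(\,\cdot\,,f,s)=\tau(s)E(\,\cdot\,,f,s)$, where $\tau$ is entire, $\tau(5)=1$ and $\tau'(5)>0$.
\end{lemma}
\begin{proof}
For $g\in G_E(\Q_p)$, put $H(g)=\|g^{-1}X_\nu\|^{-1}$. The $K_0^E$-fixed line in the component of $I_E(s)$ at $p$ is spanned by $H^s$. On this line, $\mathcal T_E$ acts by
\[\tau(s)=\int_{K_0^E}\int_{K_{e_1}^E}H(kk')^s\,dk'\,dk.\]
Clearly $\tau(0)=1$. Since $S_E$ fixes $X_\nu$, Corollary \ref{cor:eichler} gives $\tau(5)=(\mathcal T_Ev_0)(X_\nu)=(\mathcal T_Sv_0)(X_\nu)=1$. The group $K_{e_1}^E$ contains a representative of the reflection in $\nu$ that sends $X_\nu$ to $\pm p^2X_{-\nu}$. So the locally constant function $H(kk')$ is not identically $1$, and $\tau$ is strictly convex on $\R$. Hence $\tau'(5)>0$.
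\end{proof}

\section{Main theorem}\label{sec:main}
We can now prove the Siegel-Weil formula. Nothing is lost by working with all of $V_{res}$.

\subsection{The identity}
\begin{theorem}\label{thm:main}
Let $\phi\in V_{res}$, and let $f_s\in I_E(s)$ be a holomorphic section with $f_5=\phi|_{G_E(\A)}$.
\begin{enumerate}
\item The series $E(g,f,s)$ is regular at $s=5$.
\item The difference $\Theta_\phi(\mathbf 1)(g)-E(g,f,5)$ is constant.
\item If $f_s$ is flat and $\Av(K_{E,\infty})\phi=0$, the constant is $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a lattice $\Lambda\subseteq\g(J)$. The stabilizers of $\Lambda\otimes\widehat\Z$ in $G_J(\A_f)$ and $G_E(\A_f)$ are compact and open. For almost all split $p$, the Chevalley basis spans $\Lambda\otimes\Z_p$, so $K_0^J$ and $K_0^E$ lie in these stabilizers. We can therefore choose a split $p$ such that $K_0^J$ fixes $\phi$ and $K_0^E$ fixes $f_s$.

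Put
\[D(s)=E(\,\cdot\,,f,s)-\Theta_\phi(\mathbf 1)=\sum_jD_j\,(s-5)^j.\]
Then $D_j=\mathcal E_j$ for $j<0$, and $D_0=(\mathcal E_0-f_5)-(\Theta_\phi(\mathbf 1)-\phi)$. By Propositions \ref{prop:thetaSize} and \ref{prop:eisSize} and by \eqref{eq:smallL1}, the $D_j$ with $j\le0$ are integrable on $[G_E]$. By Corollary \ref{cor:eichler} and Lemma \ref{lem:eigen},
\begin{equation}\label{eq:final}
(\mathcal T_E-1)D(s)=(\tau(s)-1)\,E(\,\cdot\,,f,s),
\end{equation}
and $\tau(s)-1$ has a simple zero at $s=5$.

Suppose that $E(\,\cdot\,,f,s)$ has a pole of order $m\ge1$. The two lowest terms of \eqref{eq:final} read
\[\mathcal T_ED_{-m}=D_{-m},\qquad\mathcal T_ED_{1-m}=D_{1-m}+\tau'(5)D_{-m}.\]
Apply Lemma \ref{lem:harmonic} to each. The first identity shows that $D_{-m}$ is a constant, and the second shows that this constant is $0$. This contradiction proves (1).

Now \eqref{eq:final} at $s=5$ says that $\mathcal T_ED_0=D_0$. So $D_0$ is constant by Lemma \ref{lem:harmonic}, which is (2).

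Under the hypotheses of (3), $\Av(K_{E,\infty})$ kills $\Theta_\phi(\mathbf 1)$. It also kills $f_5$, hence the flat section $f_s$, and hence $E(\,\cdot\,,f,5)$. So it kills the constant $D_0$, which must be $0$.
\end{proof}

Since $V_{min}\subseteq V_{res}$, Theorem \ref{thm:intro} follows from Theorem \ref{thm:main} and \eqref{eq:Ktypes}.

\end{document}
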